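\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\KK{\mathbb K}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fri{\mathfrak i}
\newcommand\fj{\mathfrak j}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fd{\mathfrak d}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand\proof{{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{de}{Definition}
\newtheorem{lm}{Lemma}
\begin{document}
\title{The admissibility problem for metric Lie algebras}
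\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}\noindent
The classification scheme of Kath and Olbrich for metric Lie algebras is indexed by the so-called admissible Lie algebras. It has been an open problem to describe this class. Here we show that the problem is universal. Every semi-algebraic set is the set of admissible members of an affine family of two-step nilpotent Lie algebras, and deciding admissibility of a nilpotent Lie algebra is polynomially equivalent to deciding the solvability of real polynomial equations. The scheme for pseudo-Riemannian symmetric spaces is universal as well. Furthermore, we prove that every Lie algebra is a retract of an admissible one, and that an admissible nilpotent Lie algebra $\fl$ with $\dim\fl'=r$ has, up to an abelian summand, dimension at most $5r^3$.
\end{abstract}
\tableofcontents

\section{Introduction}

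In \cite{KO2} Kath and Olbrich attach to each metric Lie algebra $\fg$ without simple ideals a canonical isotropic ideal $\fri(\fg)$, and recover $\fg$ from the quotient $\fl=\fg/\fri(\fg)^\perp$, a semi-simple orthogonal $\fl$-module $\fa$ and a quadratic cohomology class. This identifies the isomorphism classes of indecomposable non-simple metric Lie algebras with the points of
\begin{equation}\label{scheme}
\coprod_{(\fl,\fa)}{\cal H}^2_Q(\fl,\fa)_0/G_{(\fl,\fa)} .
\end{equation}
Pseudo-Riemannian symmetric spaces have a parallel description, in which $\fl$ carries an involution \cite{KO3}. The Lie algebras which occur as $\fg/\fri(\fg)^\perp$ are called admissible. Any use of (\ref{scheme}) starts with finding them.

Little is known about this class. It contains the reductive Lie algebras and is closed under direct sums. Its solvable members with nilpotent radical of dimension at most two were determined in \cite{KO2} and \cite{K}. In particular, Kath proved that an admissible nilpotent Lie algebra with $\dim \fl'=2$ is, up to an abelian summand, one of five Lie algebras of dimension at most six. In the same paper she classified the nilpotent metric Lie algebras of dimension at most ten, and she singled out the determination of all admissible Lie algebras as a main obstacle to a full classification. How large the class is was left as an open question in \cite{KO2}, and the survey \cite{KO4} asks for structure results about it.

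In the first part of this paper we give such results. Every Lie algebra is both a subalgebra and a quotient of an admissible one. On the other hand, the boundedness found in \cite{K} for $\dim\fl'=2$ holds for nilpotent Lie algebras with derived algebra of any dimension, with a cubic bound. For solvable Lie algebras it fails as soon as the nilpotent radical has dimension three. See Section~\ref{S3}.

In the second and main part we determine how complicated admissibility is. To a bilinear map $\beta$ and a vector $v$ we attach a two-step nilpotent Lie algebra $\fl(\beta,v)$ and prove that
\[
\fl(\beta,v)\ \text{ is admissible}\quad\Longleftrightarrow\quad v\ \text{ is a value of }\beta .
\]
In every algebraic family of nilpotent Lie algebras the admissible members form a semi-algebraic set. Our equivalence shows that \emph{every} semi-algebraic set arises in this way. It also shows that admissibility is not determined by the complexification, that it is complete for the existential theory of the reals, and that its rational version contains Hilbert's tenth problem over $\QQ$. Thus a general criterion for admissibility would be a general criterion for the solvability of polynomial equations. Since abelian Lie algebras are admissible, step two is the first step in which this can happen. The precise statement, which also covers symmetric spaces, is Theorem~\ref{T1} at the end of the paper.

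Some of our tools have a history. Nilpotent metric Lie algebras were described by invariant forms on free nilpotent Lie algebras in \cite{BCL}. Our way of changing matrix indices in Section~\ref{S5} is familiar from Steinberg Lie algebras \cite{KL}. The prototype of a universality theorem is due to Mn\"ev \cite{M}, and the hardness of bilinear systems is well known, see e.g.\ \cite{HL}.

\section{Admissible Lie algebras and their models}\label{S2}

Lie algebras are finite-dimensional and real unless stated otherwise. We write $\fg^1=\fg$, $\fg^2=\fg',\dots$ for the lower central series and $\fz(\fg)$ for the centre. Put $R_0(\fg)=\fg$, and let $R_{k+1}(\fg)$ be the smallest ideal of $\fg$ in $R_k(\fg)$ for which $R_k/R_{k+1}$ is a semi-simple $\fg$-module. The ideal $R_1$ is the nilpotent radical. For a metric Lie algebra we set
\[
\fri(\fg)=\sum_{k\ge1}R_k\cap R_k^\perp,\qquad \fj(\fg)=\fri(\fg)^\perp,\qquad \fl(\fg)=\fg/\fj(\fg).
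\]
An element of $R_k\cap R_{k+1}^\perp$ is orthogonal to each summand of $\fri(\fg)$. Hence
\begin{equation}\label{Rj}
R_k\cap R_{k+1}^\perp\subset\fj(\fg).
\end{equation}
If $\fg$ is nilpotent, then $R_k=\fg^{k+1}$, and we use the same definitions over any field $\KK\subset\RR$.

Let $(\rho,\fa)$ be an orthogonal $\fl$-module. A quadratic cocycle is a pair $(\alpha,\gamma)\in C^2(\fl,\fa)\oplus C^3(\fl)$ with $d\alpha=0$ and $d\gamma=\frac12\la\alpha\wedge\alpha\ra$. It defines a metric Lie algebra $\fd_{\alpha,\gamma}(\fl,\fa)=\fl^*\oplus\fa\oplus\fl$, whose inner product is the sum of that of $\fa$ and the dual pairing. Its brackets are $[\fl^*,\fl^*\oplus\fa]=0$ and
\begin{align*}
[L_1,L_2]&=\gamma(L_1,L_2,\cdot)+\alpha(L_1,L_2)+[L_1,L_2]_\fl, & [L,Z]&=\ad^*(L)Z,\\
[L,A]&=\rho(L)A-\la A,\alpha(L,\cdot)\ra, & [A_1,A_2]&=\la\rho(\cdot)A_1,A_2\ra .
\end{align*}
We need the following results of \cite[Sections 3 and 4]{KO2}. The Lie algebra $\fd_{\alpha,\gamma}(\fl,\fa)$ has no simple ideals. The class of $(\alpha,\gamma)$ is called admissible if $\fri(\fd_{\alpha,\gamma}(\fl,\fa))=\fl^*$, and then $\fa$ is semi-simple. Each metric Lie algebra $\fg$ without simple ideals arises from an admissible class, with $\fl=\fl(\fg)$ and $\fa=\fj(\fg)/\fri(\fg)$. So $\fl$ carries an admissible class if and only if $\fl\cong\fl(\fg)$ for some $\fg$ without simple ideals. In this case $\fl$ is called \emph{admissible}.

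Suppose that $\fl$ is nilpotent and $\fa$ is semi-simple. Then every class has a representative with $\alpha(\fl,\fl)\subset\fa^\fl$. Put $\fl_{(0)}=\fz(\fl)\cap\ker\rho$ and $\fl_{(k)}=\fz(\fl)\cap\fl^{k+1}$ for $k\ge1$. The class is admissible if and only if such a representative satisfies the following conditions for all $k\ge0$, see \cite[Definition 1]{K}.
\begin{itemize}
\item[$(A_k)$] If $L_0\in\fl_{(k)}$, $A_0\in\fa$ and $Z_0\in(\fl^{k+1})^*$ satisfy $\alpha(L,L_0)=0$ and $\gamma(L,L_0,Y)=-\la A_0,\alpha(L,Y)\ra+Z_0([L,Y])$ for all $L\in\fl$ and $Y\in\fl^{k+1}$, then $L_0=0$.
\item[$(B_k)$] The image under $\alpha$ of the kernel of the bracket $\fl\otimes\fl^{k+1}\to\fl$ is non-degenerate.
\end{itemize}
It will be convenient to isolate the consequences of admissibility that we really use.

\begin{de}
Let $\fl$ be a nilpotent Lie algebra over $\KK$. A model of $\fl$ is a nilpotent metric Lie algebra $\fg$ over $\KK$ with an ideal $\fj$ and an isomorphism $\fg/\fj\cong\fl$ such that, with $\fri=\fj^\perp$,
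\begin{itemize}
\item[\rm(M1)] $[\fg,\fj]\subset\fri\subset\fj$,
\item[\rm(M2)] $\fg^2\cap(\fg^3)^\perp\subset\fj$,
\item[\rm(M3)] $\fg^3\cap(\fg^3)^\perp\subset\fri$ in case $\fl^3=0$.
\end{itemize}
\end{de}

\begin{lm}\label{Lmodel}
If $\fg$ is a nilpotent metric Lie algebra over $\KK$, then $(\fg,\fj(\fg))$ is a model of $\fl(\fg)$. Every admissible nilpotent Lie algebra has a model.
\end{lm}
\proof For the first assertion we may extend scalars to $\RR$. Then $\fj(\fg)/\fri(\fg)$ is a semi-simple module on which $\fg$ acts nilpotently, hence trivially. This gives (M1). Condition (M2) is (\ref{Rj}), and (M3) holds by definition.

Now let $(\alpha,\gamma)$ be admissible with $\alpha(\fl,\fl)\subset\fa^\fl$. Write $\fa=\fa^\fl\oplus\fb$ orthogonally and put $\fd=\fd_{\alpha,\gamma}(\fl,\fa)=\fg\oplus\fb$, where $\fg=\fd_{\alpha,\gamma}(\fl,\fa^\fl)$. Then $\fg$ is nilpotent and $\fj=\fl^*\oplus\fa^\fl$ satisfies (M1). Since $\rho(\fl')=0$, we have $[\fg^2,\fb]=0$. Let $X\in\fg^2$ be orthogonal to $\fg^3$. Then
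\[
[\fd,X]=[\fg,X]\subset\fg^2\cap\fz(\fg)\subset\fz(\fd),
\]
so $X\perp\fd^3$. As $\fd$ is solvable, $R_1(\fd)=\fd^2$ and $R_2(\fd)\subset\fd^3$. Thus (\ref{Rj}) gives $X\in\fj(\fd)\cap\fg=\fj$, which is (M2). If $\fl^3=0$, then $\fg^3\subset\fj$, and the image of $\fg^3$ in $\fa^\fl$ is $\alpha(\fl,\fl')$. It is non-degenerate by $(B_1)$, which proves (M3).
\qed

\section{Admissible Lie algebras with prescribed quotient or small radical}\label{S3}

We first show that admissibility excludes no subalgebra and no quotient.

\begin{pr}\label{Pretract}
For every Lie algebra $\fk$ there is an admissible Lie algebra of the form $(\fk\oplus\RR)\ltimes\bar M$ with $\bar M$ abelian.
\end{pr}
\proof Put $\fh=\fk\oplus\RR\varepsilon$ and $n=\dim\fh$. By Ado's theorem $\fk$ has a faithful module $U_0\neq0$. Consider the $\fh$-modules $U=U_0\otimes\RR[\varepsilon]/(\varepsilon^{n+2})$ and $M=U\oplus U^*$, and let $\fg=\fd_{0,0}(\fh,M)$. The ideal $\fh^*\oplus M\oplus\RR\varepsilon$ acts nilpotently on $\fg$, so it maps $R_k$ into $R_{k+1}$. Hence $\varepsilon^nU\subset R_n$. Since $\fh$ acts faithfully on $\varepsilon^nU$, we get $\fh^*=[\varepsilon^nU,U^*]\subset R_n$. On the other hand $R_n(\fh)=0$, so $R_n\subset\fh^*\oplus M$ and $\fh^*\perp R_n$. Therefore $\fh^*\subset\fri(\fg)\subset\fj(\fg)\subset\fh^*\oplus M$, and $\fl(\fg)=\fh\ltimes\bar M$ for a quotient $\bar M$ of $M$.
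\qed

For nilpotent Lie algebras with small radical the situation is quite different. The abelian subalgebra in the next proof plays the role of \cite[Lemma 4]{K}.

\begin{pr}\label{Pbound}
Let $\fl$ be an admissible nilpotent Lie algebra with $\dim\fl'=r$. Then $\fl\cong\fl_0\oplus\RR^k$ with $\dim\fl_0\le5r^3$.
\end{pr}
\proof Let $(\fg,\fj)$ be a model. Choose $u_s=[x_s,x_s']\in\fg$, $s=1,\dots,r$, projecting to a basis of $\fl'$. Then $\fg^2$ is contained in the span of $\fj$ and the $u_s$. By (M1) we have $\la[\fj,\fj],\fg\ra=0$, hence $[\fj,\fj]=0$, and
\[
[u_s,\fj]\subset[x_s,\fri]+[x_s',\fri].
\]
The module $\fri$ is the coadjoint module of $\fl$, so $\dim[x,\fri]\le r$ for all $x\in\fg$. Thus $\fg''=[\fg^2,\fg^2]$ has dimension at most $\kappa=\binom r2+2r^2$.

Let $y,z\in(\fg'')^\perp$, $w\in\fg$ and $u\in\fg^2$. Then
\[
\la[y,z],[w,u]\ra=\la y,[[z,w],u]\ra+\la[y,w],[z,u]\ra=0,
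\]
because $y\perp\fg''$ and $[z,\fg^2]\perp\fg^2$. Now (M2) yields $[y,z]\in\fj$. So the image $\fu$ of $(\fg'')^\perp$ in $\fl$ is abelian, and its codimension is at most $\kappa$. An element of $\fu$ which commutes with a fixed complement of $\fu$ is central, and this amounts to at most $\kappa r$ linear conditions. Hence $\dim\fl/\fz(\fl)\le\kappa(r+1)$. Splitting off a complement of $\fz(\fl)\cap\fl'$ in $\fz(\fl)$ leaves a Lie algebra of dimension at most $\kappa(r+1)+r=\frac12(5r^3+4r^2+r)$.
\qed

We will see in Section~\ref{S4} that the bound cannot be better than quadratic. We do not know the exact order of growth. Nilpotency, however, cannot be omitted. Let $\fh(n)$ be the Heisenberg algebra of dimension $2n+1$, and let $\mathfrak e(1,1)=\RR H\ltimes\RR^2$, where $H$ has the eigenvalues $\pm1$.

\begin{pr}\label{Pheis}
For all $n\ge1$ the Lie algebra $\fh(n)\oplus\mathfrak e(1,1)$, whose nilpotent radical has dimension three, is admissible.
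\end{pr}
\proof Let $\fh=\fh(n)\oplus\RR H$ act on $U=\RR^{n+2}$, where $\fh(n)$ acts by its standard triangular representation and $H$ acts as the identity. Put $M=U\oplus U^*$, $M'=\fh(n)M$ and $M''=\fh(n)M'$. Then $M''=M'^\perp$, and $M/M'$ is a plane on which $H$ has the eigenvalues $\pm1$. In $\fg=\fd_{0,0}(\fh,M)$ the ideal $\fn=\fh^*\oplus M\oplus\fh(n)$ acts nilpotently and $\ad H$ is diagonalisable. Hence $R_{k+1}=[\fn,R_k]$. This gives
\[
R_1=\fh^*\oplus M\oplus\fh(n)',\qquad R_2=\fh^*\oplus M',\qquad R_3\subset\fh^*\oplus M''=R_2^\perp\subset R_2 .
\]
Thus $\fri(\fg)=R_2^\perp$ and $\fl(\fg)=\fg/R_2\cong\fh(n)\oplus\mathfrak e(1,1)$.
\qed

By Proposition~\ref{Pbound} the Lie algebra $\fh(n)$ is not admissible for $n\ge3$. So admissibility does not pass to direct summands.

\section{Nilpotent metric Lie algebras defined by traces}\label{S4}

Let $V$ be a finite-dimensional vector space over $\KK$. We regard the free Lie algebra $F=\bigoplus_kF_k$ on $V$ as a subspace of the tensor algebra. Let $\tau=\tau_5+\tau_6$, where $\tau_k$ is a linear form on $V^{\otimes k}$ which is invariant under cyclic permutations. Then $\la X,Y\ra=\tau(XY)$ is an invariant symmetric bilinear form on $F$. The quotient $\fg_\tau$ of $F$ by the kernel of this form is a nilpotent metric Lie algebra. Put
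\[
N=\{C\in F_3\mid\tau_6(CF_3)=0\},\qquad K_\tau=\{u\in F_2\mid\tau_6(uF_4)=0,\ \tau_5(uN)=0\},
\]
and let $\fl_\tau=V\oplus F_2/K_\tau$ be the corresponding quotient of $F$.

\begin{pr}\label{Ptrace}
If no non-zero element of $V$ is central in $\fl_\tau$, then $\fl(\fg_\tau)=\fl_\tau$.
\end{pr}
\proof Write $\fg=\fg_\tau$. We have $\fg^3\perp\fg^4$ for reasons of degree. Therefore $\fri(\fg)$ is the sum of $\fg^2\cap(\fg^2)^\perp$ and $\fg^3\cap(\fg^3)^\perp$, and the latter space is the image of $N\oplus\bigoplus_{k\ge4}F_k$. Consequently, $\fg^3\subset\fj(\fg)$, and an element of $F_2$ is mapped into $\fj(\fg)$ if and only if it lies in $K_\tau$. So $\fl(\fg)$ is the quotient of $\fl_\tau$ by an ideal which meets $\fl_\tau'$ trivially. Such an ideal is central, hence zero.
\qed

For example, let $V=V_1\oplus\dots\oplus V_5$. Here $V_1$, $V_2$, $V_3$ are the spaces of real matrices of size $1\times m$, $m\times m$, $m\times1$, and $V_4=V_5=\RR$. Take $\tau_6=0$, and let $\tau_5$ be the cyclic extension of $v_1\otimes\dots\otimes v_5\mapsto v_1v_2v_3v_4v_5$. The non-zero brackets of $\fl_\tau$ are given by the products $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_5$, $v_5v_1$, with values in five independent spaces. So $\fl_\tau$ is admissible and has no abelian summand, while $\dim\fl_\tau'=4m+1$ and $\dim\fl_\tau>m^2$.

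The important feature of Proposition~\ref{Ptrace} is that $N$ depends non-linearly on $\tau_6$. We will now exploit this.

\section{Two-step nilpotent Lie algebras associated with bilinear maps}\label{S5}

Let $\beta:T\times X\to Z$ be a bilinear map of finite-dimensional vector spaces over $\KK$, with $\dim T=m+1\ge2$. We assume that $\beta$ is \emph{concise}. This means that its values span $Z$, that $\beta(t,\cdot)\ne0$ for $t\ne0$, and that $\beta(\cdot,x)\ne0$ for $x\ne0$. Fix a non-zero vector $v\in Z$.

Let $\Gamma$ be the quiver with vertices $0,\dots,6$ and arrows
\[
0\xrightarrow{a}1\xrightarrow{b}2\xrightarrow{c}3\xrightarrow{d}4\xrightarrow{e}5\xrightarrow{f}0,\qquad 5\xrightarrow{q}1,\qquad 3\xrightarrow{y}6\xrightarrow{z}0 .
\]
We read paths from left to right. Up to rotation, the only closed paths of length at most six are the hexagon $abcdef$ and the pentagons $bcdeq$ and $abcyz$.

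To each arrow $\mu$ we attach a vector space $D_\mu$, namely
\[
D_c=Z^*,\qquad D_d=X,\qquad D_q=\KK^m,\qquad D_\mu=\KK\ \text{ otherwise}.
\]
To each path $\mu\nu$ of length two we attach a vector space $D_{\mu\nu}$ and a surjective product $D_\mu\otimes D_\nu\to D_{\mu\nu}$. We put
\[
D_{cd}=T^*,\ \ \zeta\cdot x=\zeta(\beta(\cdot,x)),\qquad D_{cy}=\KK,\ \ \zeta\cdot1=\zeta(v),\qquad D_{yz}=0 .
\]
For the remaining paths $ab,bc,de,ef,fa,eq,qb,za$ we put $D_{\mu\nu}=D_\mu\otimes D_\nu$. Letting all other products vanish, we get an associative algebra $B=\bigoplus D_\mu\oplus\bigoplus D_{\mu\nu}$ with $B^3=0$. We define
\[
\fl(\beta,v)=B\otimes M_2(\KK)=V\oplus W,\qquad V=\bigoplus D_\mu\otimes M_2(\KK),\quad W=\bigoplus D_{\mu\nu}\otimes M_2(\KK),
\]
with the commutator as Lie bracket. This Lie algebra is two-step nilpotent, and $W$ is both its derived algebra and its centre. Its dimension is $16m+8\dim X+8\dim Z+48$.

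\begin{pr}\label{Pmain}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] There are $t\in T$ and $x\in X$ with $\beta(t,x)=v$.
\item[(ii)] $\fl(\beta,v)\cong\fl(\fg)$ for a nilpotent metric Lie algebra $\fg$ over $\KK$.
\item[(iii)] $\fl(\beta,v)$ has a model.
\end{itemize}
For $\KK=\RR$ they hold if and only if $\fl(\beta,v)$ is admissible.
\end{pr}
By Lemma~\ref{Lmodel} it suffices to prove the implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i).

\subsubsection*{Proof of (i)$\Rightarrow$(ii)}

Let $v\in\beta(t,X)$. Choose a decomposition $T=\KK t\oplus T'$ and identify $D_q$ with $T'$. For a path $\pi$ let $E_\pi$ be the tensor product of the spaces $D_\mu$ along $\pi$. We define linear forms $\omega$ for the three cycles by
\begin{align*}
E_{abcdef}&=Z^*\otimes X, &\omega(\zeta\otimes x)&=\zeta(\beta(t,x)),\\
E_{bcdeq}&=Z^*\otimes X\otimes T', &\omega(\zeta\otimes x\otimes t')&=\zeta(\beta(t',x)),\\
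E_{abcyz}&=Z^*, &\omega(\zeta)&=\zeta(v),
\end{align*}
and extend them to the rotated cycles by cyclic invariance. On all other words in the arrows we put $\omega=0$. Now let
\[
\tau\big((\delta_1\otimes A_1)\cdots(\delta_k\otimes A_k)\big)=\omega(\delta_1\otimes\dots\otimes\delta_k)\tr(A_1\cdots A_k)
\]
for $\delta_i\in D_{\mu_i}$ and $A_i\in M_2(\KK)$. In view of Proposition~\ref{Ptrace} we have to show that $K_\tau$ is the kernel of the bracket $F_2\to W$.

The form $\tau$ factors through the path algebra $\bigoplus_\pi E_\pi\otimes M_2(\KK)$. Since $\Gamma$ has no closed path of length at most four, an iterated commutator along a path of length $k\le4$ equals the product in this algebra. So $F_k$ is mapped onto the part of degree $k$ for $k\le4$. The trace form of $M_2(\KK)$ is non-degenerate, hence we can compute with $\omega$ and the spaces $E_\pi$.

The image of $N$ is $\bigoplus N_\pi\otimes M_2(\KK)$, where $\pi$ runs through the paths of length three. If $\pi$ does not lie on the hexagon, then $N_\pi=E_\pi$. Three paths lie on the hexagon and also on a pentagon. For them we have
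\[
N_{abc}=\{\zeta\mid\zeta(\beta(t,X))=0\},\qquad N_{bcd}=N_{cde}=\{u\in Z^*\otimes X\mid\bar u(t)=0\},
\]
where $\bar u$ is the image of $u$ in $D_{cd}=T^*$.

The conditions defining $K_\tau$ split according to the paths $\mu\nu$ of length two. An element of $E_{\mu\nu}$ has to be paired with $E_\pi$ if $\mu\nu\pi$ is the hexagon, and with $N_\pi$ if $\mu\nu\pi$ is a pentagon. We go through the eleven paths.
\begin{itemize}
\item $ab$, $ef$, $fa$: the hexagon gives a non-zero form, since $\beta(t,\cdot)\ne0$.
\item $za$: the pairing with $N_{bcy}=Z^*$ is non-zero, since $v\ne0$.
\item $bc$, $de$, $cd$: the hexagon gives the forms coming from $\beta(t,\cdot)$. The paths $deq$, $qbc$, $eqb$, respectively, give those coming from $\beta(t',\cdot)$ for $t'\in T'$. By conciseness the common kernel is zero for $bc$ and $de$. For $cd$ it is the kernel of $Z^*\otimes X\to T^*$.
\item $eq$, $qb$: the spaces $N_{bcd}$ and $N_{cde}$ are mapped onto the annihilator of $t$ in $T^*$, which is dual to $T'$. So the kernel is zero.
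\item $cy$: the only form is $\zeta\mapsto\zeta(v)$, obtained from $N_{zab}=\KK$.
\item $yz$: the pairing with $N_{abc}$ vanishes, because $v\in\beta(t,X)$.
\end{itemize}
In each case we have found the kernel of the product $E_{\mu\nu}\to D_{\mu\nu}$. Thus $\fl_\tau=\fl(\beta,v)$.
\qed

\subsubsection*{Proof of (iii)$\Rightarrow$(i)}

Let $(\fg,\fj)$ be a model of $\fl(\beta,v)$. We choose a linear lift of $V$ and regard $V$ as a subspace of $\fg$. Put $\fm=[\fg,\fj]$ and write $\equiv$ for congruence modulo $\fm$. Since $\fg^3\subset\fj$, we have
\begin{equation}\label{basic}
\fg^4\subset\fm\subset\fri,\qquad\fm\perp\fg^3,\qquad[\fg,\fri]\perp\fg^2 .
\end{equation}

A \emph{node} is a pair $(p,k)$, where $p$ is a vertex of $\Gamma$ and $k\in\{1,2\}$. Let $E_{kl}$ be the matrix units. For an arrow $\mu:p\to p'$ and $\delta\in D_\mu$ we call $\delta\otimes E_{kl}$ a \emph{letter} from $(p,k)$ to $(p',l)$. Two letters commute modulo $\fj$ unless one of them ends where the other starts. A \emph{chain} is a sequence of letters, each starting where the preceding one ends. To \emph{move} an inner node of a chain means to replace it by the other node over the same vertex, without changing the elements $\delta$.

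If $\xi_1\xi_2$ is a chain, then moving its inner node does not change $[\xi_1,\xi_2]$ modulo $\fj$. If $\xi_1\xi_2\xi_3$ is a chain, then $[\xi_1,\xi_3]\in\fj$, and we put
\[
[\xi_1\xi_2\xi_3]:=[\xi_1,[\xi_2,\xi_3]]\equiv[[\xi_1,\xi_2],\xi_3].
\]
The two expressions show that, modulo $\fm$, this element does not change if we move either inner node. Note that a chain of length at most three has at most one node over each vertex.

\begin{lm}\label{Lspan}
Modulo $\fm$, the space $\fg^3$ is spanned by the elements $[\xi_1\xi_2\xi_3]$. More precisely, let $\xi_1\xi_2$ be a chain and $\xi$ a letter. Then, after a suitable choice of the inner node of $\xi_1\xi_2$, the bracket $[[\xi_1,\xi_2],\xi]$ is congruent to $0$, $[\xi_1\xi_2\xi]$ or $-[\xi\xi_1\xi_2]$.
\end{lm}
\proof Move the inner node away from the two nodes of $\xi$. Then either $\xi_1\xi_2\xi$ or $\xi\xi_1\xi_2$ is a chain, or $\xi$ commutes with $\xi_1$ and $\xi_2$ modulo $\fj$. In the last case the bracket lies in $\fm$ by the Jacobi identity. The first assertion follows, since $\fg=V+\fg^2+\fj$ and hence $\fg^3\subset[[V,V],V]+\fm$.
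\qed

\begin{lm}\label{Lhex}
There is a vector $t\in T$ with the following property. For chains $\xi_1\xi_2\xi_3$ and $\xi_4\xi_5\xi_6$ the number $\Phi=\la[\xi_1\xi_2\xi_3],[\xi_4\xi_5\xi_6]\ra$ vanishes unless $\xi_1\cdots\xi_6$ is a closed chain over the hexagon. If it is such a chain, with entries $\zeta\in D_c$, $x\in D_d$ and $1$ for the other four arrows, then $\Phi=\zeta(\beta(t,x))$.
\end{lm}
\proof By (\ref{basic}) we may move inner nodes without changing $\Phi$. So assume that no inner node of either chain lies on the other chain. Suppose that $\xi_6$ does not end where $\xi_1$ starts. Then $\xi_1$ commutes with $\xi_4,\xi_5,\xi_6$ modulo $\fj$. By the Jacobi identity,
\[
[\xi_1,[\xi_4\xi_5\xi_6]]\in[\fg,[\fg,\fj]]\subset[\fg,\fri].
\]
Hence $\Phi=-\la[\xi_2,\xi_3],[\xi_1,[\xi_4\xi_5\xi_6]]\ra=0$. By symmetry, $\Phi$ also vanishes if $\xi_3$ does not end where $\xi_4$ starts. This proves the first assertion.

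Now let $\xi_1\cdots\xi_6$ be closed. Then $\xi_3$ commutes with $\xi_5$ and $\xi_6$ modulo $\fj$. Using (\ref{basic}) we obtain
\begin{align*}
\Phi&=\la[\xi_1,\xi_2],[\xi_3,[[\xi_4,\xi_5],\xi_6]]\ra=\la[\xi_1,\xi_2],[[[\xi_3,\xi_4],\xi_5],\xi_6]\ra\\
&=\la[\xi_6\xi_1\xi_2],[\xi_3\xi_4\xi_5]\ra .
\end{align*}
So $\Phi$ is invariant under rotation. Each of the six nodes is an inner node for some rotation, hence $\Phi$ does not depend on the nodes. For a rotation in which $\xi_1,\xi_2$ lie over $c,d$, it depends only on $[\xi_1,\xi_2]$ modulo $\fj$. Thus it is a linear function of $\zeta\cdot x\in T^*$, and this function is the required vector $t$.
\qed

We draw two conclusions from these lemmas.
\begin{itemize}
\item[(a)] If a chain $\xi_1\xi_2\xi_3$ involves one of the arrows $q,y,z$, then $[\xi_1\xi_2\xi_3]\in\fri$.

Indeed, this element is orthogonal to $\fg^3$, and (M3) applies.
\item[(b)] Let $A\in\fj$, and let $\xi\xi'c_\zeta$ be a chain over $abc$ in which only the entry $\zeta\in D_c$ varies. Then there is an $x\in X$ such that $\la A,[\xi\xi'c_\zeta]\ra=\zeta(\beta(t,x))$ for all $\zeta$.

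Indeed, $A$ is orthogonal to $\fg^3\cap(\fg^3)^\perp$ by (M3). So $\la A,\cdot\ra=\la A',\cdot\ra$ on $\fg^3$ for some $A'\in\fg^3$. Expand $A'$ by Lemma~\ref{Lspan} and apply Lemma~\ref{Lhex}.
\end{itemize}

Now we examine how the model detects the summand $D_{cy}\otimes M_2(\KK)$ of $W$. For $k=1,2$ consider the letters $c^k_\zeta=\zeta\otimes E_{1k}$ over $c$ and $y^k=1\otimes E_{k1}$ over $y$, and put
\[
u_k(\zeta)=[c^k_\zeta,y^k].
\]
The image of $u_k(\zeta)$ in $W$ is $\zeta(v)\otimes E_{11}$, independently of $k$. Lemma~\ref{Lspan} and (a) show that $[u_k(\zeta),\fg]\subset\fri$. Hence $u_k(\zeta)\perp\fm$.

Fix $\zeta_0$ with $\zeta_0(v)\ne0$. We claim that $\la u_1(\zeta_0),C\ra\ne0$ for some $C\in\fg^3\cap(\fg^3)^\perp$. Otherwise there would be an $A'\in\fg^3$ with $u_1(\zeta_0)-A'\perp\fg^3$. Then (M2) would give $u_1(\zeta_0)\in\fj$, which is false.

The \emph{type} of a chain of length three consists of its path in $\Gamma$, its initial node and its final node. By Lemma~\ref{Lspan} we can write $C\equiv\sum_\pi C_\pi$, where $C_\pi$ is a linear combination of brackets of chains of type $\pi$. By Lemma~\ref{Lhex} each type pairs non-trivially with at most one other type. Therefore each $C_\pi$ is orthogonal to $\fg^3$, and so $C_\pi\in\fri$.

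Choose $\pi$ with $\la u_1(\zeta_0),C_\pi\ra\ne0$. Then choose $k$ such that $(3,k)$ is neither the initial nor the final node of $\pi$. Since $u_k(\zeta_0)-u_1(\zeta_0)\in\fj$, we still have
\begin{equation}\label{nonzero}
\la u_k(\zeta_0),C_\pi\ra\ne0 .
\end{equation}
We move the inner nodes of all chains in $C_\pi$ away from the three nodes of $c^k_\zeta y^k$. This changes $C_\pi$ only by an element of $\fm$.

Let $\xi_1\xi_2\xi_3$ be one of these chains, and put $P=[\xi_2,\xi_3]$. The letter $c^k_\zeta$ commutes with $\xi_1$ and $\xi_2$ modulo $\fj$. The letter $y^k$ commutes with all three letters modulo $\fj$; here we use $D_{yz}=0$. Invariance and the Jacobi identity give
\[
\la u_k(\zeta),[\xi_1,P]\ra=\la[c^k_\zeta,\xi_1],[y^k,P]\ra+\la[y^k,\xi_1],[P,c^k_\zeta]\ra .
\]
The first term on the right vanishes, because $[c^k_\zeta,\xi_1]\in\fj$ and $[y^k,P]\in\fm$. Thus
\begin{equation}\label{key}
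\la u_k(\zeta),[\xi_1\xi_2\xi_3]\ra=\la A,[[\xi_2,\xi_3],c^k_\zeta]\ra,\qquad A:=[y^k,\xi_1]\in\fj .
\end{equation}
If $\xi_2\xi_3c^k_\zeta$ is not a chain, then $[[\xi_2,\xi_3],c^k_\zeta]\in\fm$ and (\ref{key}) is zero. If it is a chain over $qbc$, then (\ref{key}) is zero by (a). So (\ref{nonzero}) forces it to be a chain over $abc$, and the path of $\pi$ is $fab$ or $zab$.

The spaces $D_\mu$ along these two paths are one-dimensional. Hence $C_\pi$ is congruent to a non-zero multiple of a single element $[\xi_1\xi_2\xi_3]$, which therefore lies in $\fri$. If $\zeta(v)=0$, then $u_k(\zeta)\in\fj$, so the left-hand side of (\ref{key}) vanishes. For $\zeta=\zeta_0$ it does not vanish. Consequently it equals $\lambda\zeta(v)$ with a constant $\lambda\ne0$. By (b) the right-hand side equals $\zeta(\beta(t,x))$ for some $x\in X$. Since $\zeta$ is arbitrary, $v=\beta(t,x/\lambda)$.
\qed

\section{Admissible Lie algebras with involution}\label{S6}

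Simply connected pseudo-Riemannian symmetric spaces correspond to symmetric triples. These are metric Lie algebras $\fg$ with an isometric involution whose eigenspaces satisfy $[\fg_-,\fg_-]=\fg_+$. A Lie algebra with involution is admissible in the sense of \cite{KO3} if it is isomorphic to $\fl(\fg)$, with the induced involution, for a symmetric triple $\fg$ without simple ideals.

Take $\KK=\RR$. The group $GL(2,\RR)^7$, with one factor for each vertex of $\Gamma$, acts on $\fl(\beta,v)$ by automorphisms. On the summand of a path from $p$ to $p'$ the action is $A\mapsto g_pAg_{p'}^{-1}$. Let $\fs=\mathfrak{sl}(2,\RR)^7$ and put
\[
\hat\fl(\beta,v)=\fs\ltimes\fl(\beta,v).
\]
We have $[\fs,V]=V$, so this Lie algebra is perfect. Let $\theta$ be the involution induced by the element $\operatorname{diag}(1,-1)$ in all seven factors.

\begin{pr}\label{Psym}
The following assertions are equivalent.
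\begin{itemize}
\item[(i)] The vector $v$ is a value of $\beta$.
\item[(ii)] The Lie algebra with involution $(\hat\fl(\beta,v),\theta)$ is admissible.
\item[(iii)] The Lie algebra $\hat\fl(\beta,v)$ is admissible.
\end{itemize}
\end{pr}
\proof Assume (i). The form $\tau$ of Section~\ref{S5} is invariant under $GL(2,\RR)^7$. So this group acts on $\fg=\fg_\tau$ by isometric automorphisms. Let $\hat\fg=\fs^*\oplus\fg\oplus\fs$ be the double extension of $\fg$ by $\fs$ in the sense of \cite{MR}. It inherits an isometric involution. The ideal $\hat\fg_-+[\hat\fg_-,\hat\fg_-]$ contains $\fs$, hence also $V=[\fs,V]$ and $\fs^*=[\fs,\fs^*]$. Thus it equals $\hat\fg$, and $\hat\fg$ is a symmetric triple.

The radical $\fn=\fs^*\oplus\fg$ is nilpotent and satisfies $[\hat\fg,\fn]=\fn$. Therefore $R_k(\hat\fg)=\fn^k$ for $k\ge1$. A simple ideal would lie in $R_1^\perp=\fs^*$, so there is none. The inner product of $\fn$ has kernel $\fs^*$ and induces that of $\fg$. Hence $\fri(\hat\fg)=\fs^*\oplus\fri(\fg)$, and $\fl(\hat\fg)=\fs\ltimes\fl(\fg)$. This proves (ii), which obviously implies (iii).

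Assume (iii). Let $\hat\fg/\hat\fj=\hat\fl(\beta,v)$, where $\hat\fg$ has no simple ideals, $\hat\fj=\fj(\hat\fg)$ and $\hat\fri=\fri(\hat\fg)$. Let $\fn\subset\hat\fg$ be the preimage of $\fl(\beta,v)$. Since $\fl(\beta,v)$ is the nilpotent radical of $\hat\fl(\beta,v)$, it acts trivially on the semi-simple module $\hat\fj/\hat\fri$. So $[\fn,\hat\fj]\subset\hat\fri$, and $\fn$ acts nilpotently on $\hat\fg$. We have $\fn^\perp\subset\hat\fri\subset\hat\fj\subset\fn$. Thus $\fg=\fn/\fn^\perp$ is a nilpotent metric Lie algebra, and $\fj=\hat\fj/\fn^\perp$ satisfies (M1) and $\fg/\fj=\fl(\beta,v)$.

As $\hat\fg/\fn$ is semi-simple, the ideals $R_k=R_k(\hat\fg)$ satisfy $R_{k+1}=[\fn,R_k]$. Moreover, $\fn=R_1+\hat\fj$, and $[\hat\fj,\hat\fj]\subset\fn^\perp$ because of $[\fn,\hat\fj]\subset\hat\fri$. It follows that $\fg^2$ and $\fg^3$ are the images of $R_2$ and $R_3$. Now (M2) follows from (\ref{Rj}), and (M3) follows from the definition of $\hat\fri$. So $\fl(\beta,v)$ has a model, and Proposition~\ref{Pmain} gives (i).
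\qed

\section{Universality of the admissibility problem}\label{S7}

It remains to translate polynomial equations into bilinear ones.

\begin{lm}\label{Lcode}
Let $\varphi_1,\dots,\varphi_s$ be polynomials of degree at most two over $\KK$ in $n\ge1$ variables, and let $0\le k\le n$. Then there are a concise bilinear map $\beta$ and an affine map $v:\KK^k\to Z\setminus\{0\}$ with the following property. The vector $v(\sigma)$ is a value of $\beta$ if and only if the $\varphi_j$ have a common zero in $\KK^n$ whose first $k$ coordinates are $\sigma$. For rational data, $\beta$ and $v$ can be computed in polynomial time.
\end{lm}
\proof Let $T=X=\KK^{n+s+1}$, with coordinates numbered from $0$ to $n+s$. Choose bilinear forms $b_j$ in the coordinates $0,\dots,n$ such that $b_j(x,x)=\varphi_j(x_1,\dots,x_n)$ if $x_0=1$. We define $\beta$ and $v(\sigma)$ as the left-hand and right-hand sides of the system
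\begin{gather*}
t_0x_0=1,\qquad t_0x_i=\sigma_i\ \ (1\le i\le k),\qquad t_0x_i-t_ix_0=0\ \ (1\le i\le n+s),\\
t_0x_{n+j}=0,\qquad b_j(t,x)+t_{n+j}x_{n+j}=0\ \ (1\le j\le s).
\end{gather*}
Looking first at the monomials $t_{n+j}x_{n+j}$ and then at the monomials $t_ix_0$, one sees that the forms on the left are linearly independent. The forms $t_0x_0$ and $t_0x_i-t_ix_0$ show that $\beta$ is non-degenerate in both arguments. So $\beta$ is concise.

For a solution of the system put $p=t/t_0=x/x_0$. Then $t_ix_l=p_ip_l$ for all $i,l$. Hence $p_i=\sigma_i$ for $1\le i\le k$, $p_{n+j}=0$ and $\varphi_j(p_1,\dots,p_n)=0$. Conversely, a common zero $p'$ with first coordinates $\sigma$ gives the solution $t=x=(1,p',0)$.
\qed

Recall that $\exists\RR$ is the class of decision problems which reduce in polynomial time to the existential theory of the reals. It contains NP, and the real solvability of systems of quadratic equations with integer coefficients is complete for it \cite{SS}. A problem belongs to $\exists\RR$ if it has certificates consisting of real numbers which can be verified in polynomial time by exact arithmetic and comparisons \cite{EHM}. As input to a decision problem, a Lie algebra is given by rational structure constants.

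\begin{pr}\label{Pmember}
Admissibility of nilpotent Lie algebras belongs to $\exists\RR$.
\end{pr}
\proof Let $\dim\fl=n$, and let $(\alpha,\gamma)$ be admissible with $\alpha(\fl,\fl)\subset\fa^\fl$. Let $\fa_0$ be the non-degenerate subspace in $(B_0)$; its dimension is at most $n^2$. The component of $\alpha$ orthogonal to $\fa_0$ vanishes on the kernel of the bracket, so it is a coboundary. We may therefore assume that $\alpha$ takes values in $\fa_0$. Then $(\alpha,\gamma)$ is a quadratic cocycle with values in a trivial module of dimension at most $n^2$. It satisfies $(B_k)$ for $k\ge0$ and $(A_k)$ for $k\ge1$.

Conversely, suppose that such a cocycle is given. Add to $\fa_0$ a Euclidean module on which $\fl/\fl'$ acts faithfully. Then $\fl_{(0)}=\fl_{(1)}$, so $(A_0)$ follows from $(A_1)$, and the class is admissible. Hence $(\fa_0,\alpha,\gamma)$ is a certificate consisting of $O(n^4)$ real numbers. The cocycle equations can be checked directly, and the conditions $(A_k)$ and $(B_k)$ by Gaussian elimination.
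\qed

Combining Propositions \ref{Pmain}--\ref{Pmember} with Lemma~\ref{Lcode} we arrive at the main result.

\begin{theo}\label{T1}
\begin{enumerate}
\item Let $\Sigma\subset\RR^k$ be any semi-algebraic set. Then there is a family $\fl_\sigma$, $\sigma\in\RR^k$, of two-step nilpotent Lie algebras on a fixed vector space, with structure constants depending affinely on $\sigma$, such that
\[
\fl_\sigma\ \text{ is admissible}\quad\Longleftrightarrow\quad\sigma\in\Sigma .
\]
The same holds for a family of perfect Lie algebras, and for a family of Lie algebras with involution in the classification scheme for pseudo-Riemannian symmetric spaces.
\item Admissibility of nilpotent Lie algebras is $\exists\RR$-complete, already for two-step nilpotent ones. In particular, it is NP-hard. Admissibility of perfect Lie algebras and of Lie algebras with involution is $\exists\RR$-hard.
\item There are two real forms of the same complex two-step nilpotent Lie algebra of dimension $104$, exactly one of which is admissible.
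\item Hilbert's tenth problem over $\QQ$ reduces to the following question. Given a two-step nilpotent Lie algebra $\fl$ over $\QQ$, is there a nilpotent metric Lie algebra $\fg$ over $\QQ$ with $\fl(\fg)\cong\fl$?
\end{enumerate}
\end{theo}
\proof 1. The set $\Sigma$ is the projection of a real algebraic set. Indeed, an inequality $\psi>0$ can be replaced by an equation $\psi w^2=1$ with a new variable $w$, and finite unions of algebraic sets are algebraic. After introducing further variables for monomials, all equations have degree at most two. Take $\beta$ and $v$ from Lemma~\ref{Lcode} and put $\fl_\sigma=\fl(\beta,v(\sigma))$. Only the product $D_c\otimes D_y\to D_{cy}$ depends on $\sigma$, and it does so affinely. Now apply Proposition~\ref{Pmain} to $\fl_\sigma$ and Proposition~\ref{Psym} to $\fs\ltimes\fl_\sigma$.

2. For $k=0$ the same construction turns a system of quadratic equations, in polynomial time, into Lie algebras which are admissible if and only if the system has a real solution. Membership in $\exists\RR$ is Proposition~\ref{Pmember}.

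3. Let $\beta$ be the multiplication of linear forms on $\RR^2$, with values in the binary quadratic forms, and let $v_\pm=w_1^2\pm w_2^2$. Then $v_-$ is a value of $\beta$ and $v_+$ is not. The substitution $w_2\mapsto iw_2$ is an automorphism of the complexification of $\beta$ which interchanges $v_+$ and $v_-$. It induces an isomorphism between the complexifications of $\fl(\beta,v_+)$ and $\fl(\beta,v_-)$. The dimension is $16+16+24+48=104$.

4. Replace a given polynomial equation by a system of quadratic equations, and apply Lemma~\ref{Lcode} and Proposition~\ref{Pmain} with $\KK=\QQ$.
\qed

According to the recent preprint \cite{O}, Hilbert's tenth problem over $\QQ$ has a negative answer. Granting this, the question in part 4 is undecidable. Nothing else in this paper depends on \cite{O}.

\begin{thebibliography}{MMM}
\bibitem[BCL]{BCL} P.~Benito, D.~de-la-Concepci\'on, J.~Laliena, {\sl Free nilpotent and nilpotent quadratic Lie algebras.} Linear Algebra Appl. {\bf 519} (2017), 296--326.
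\bibitem[EHM]{EHM} J.~Erickson, I.~van der Hoog, T.~Miltzow, {\sl Smoothing the gap between NP and $\exists\RR$.} Proc. 61st IEEE Symposium on Foundations of Computer Science (2020), 1022--1033.
\bibitem[HL]{HL} C.~Hillar, L.-H.~Lim, {\sl Most tensor problems are NP-hard.} J. ACM {\bf 60} (2013), Art.~45.
\bibitem[KL]{KL} C.~Kassel, J.-L.~Loday, {\sl Extensions centrales d'alg\`ebres de Lie.} Ann. Inst. Fourier {\bf 32} (1982), 119--142.
\bibitem[K]{K} I.~Kath, {\sl Nilpotent metric Lie algebras of small dimension.} J. Lie Theory {\bf 17} (2007), 41--61. arXiv:math/0505688.
\bibitem[KO1]{KO2} I.~Kath, M.~Olbrich, {\sl Metric Lie algebras and quadratic extensions.} Transform. Groups {\bf 11} (2006), 87--131. arXiv:math/0312243.
\bibitem[KO2]{KO3} I.~Kath, M.~Olbrich, {\sl On the structure of pseudo-Riemannian symmetric spaces.} Transform. Groups {\bf 14} (2009), 847--885. arXiv:math/0408249.
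\bibitem[KO3]{KO4} I.~Kath, M.~Olbrich, {\sl The classification problem for pseudo-Riemannian symmetric spaces.} In: Recent developments in pseudo-Riemannian geometry, EMS, 2008, 1--52. arXiv:math/0612101.
\bibitem[MR]{MR} A.~Medina, Ph.~Revoy, {\sl Alg\`ebres de Lie et produit scalaire invariant.} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 18} (1985), 553--561.
\bibitem[M]{M} N.\,E.~Mn\"ev, {\sl The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.} Lecture Notes in Math. {\bf 1346}, Springer, 1988, 527--543.
\bibitem[O]{O} OpenAI, {\sl Hilbert's tenth problem over the rational numbers.} Preprint, September 2026, github.com/openai/math.
\bibitem[SS]{SS} M.~Schaefer, D.~\v{S}tefankovi\v{c}, {\sl Fixed points, Nash equilibria, and the existential theory of the reals.} Theory Comput. Syst. {\bf 60} (2017), 172--193.
\end{thebibliography}
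\end{document}
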